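\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathscr{D}}
\allowdisplaybreaks

\begin{document}
\title{A short proof of the exact convergence rates in central limit
theorems for a branching random walk with a random environment in time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gao and Liu [Stochastic Process. Appl. {\bf 126} (2016), 2634--2664]
found the exact almost sure rate in the central limit theorem for a
branching random walk with a random environment in time. We derive their
theorem from one estimate on a single generation and Fourier inversion.
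The proof needs weaker moment conditions and gives uniform convergence.
It also gives their rate in the local limit theorem: for bounded sets
with a mildly regular boundary, and for all bounded Borel sets when some
convolution of the moving laws is not singular. We show by an example
that the local statement is false without a restriction of this kind.
\end{abstract}

\section{Introduction}

Harris (1963, \cite{Harris}) conjectured that the particles of a
supercritical branching random walk are asymptotically normally
distributed. Proofs are due to Asmussen and Kaplan (1976, \cite{AK}),
Klebaner (1982, \cite{Klebaner}) and Biggins (1990, \cite{Biggins90}),
and, for a random environment in time, to Gao, Liu and Wang
(2014, \cite{GLW}) and Huang and Liu (2014, \cite{HLbrw}). Chen
(2001, \cite{Chen}) determined the exact rate of convergence for the
branching Wiener process. Gao and Liu (2016, \cite{GL}) did so in a
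random environment, with only a logarithmic moment condition on the
offspring law and finitely many moments of the moving law. Expansions of
higher order were obtained by Gao and Liu (2018, \cite{GL18}) for the
same model, by Gr\"ubel and Kabluchko (2017, \cite{GK}) on the lattice,
and by Hou, Ren and Song (2023, \cite{HRS}) for branching Brownian motion.

Our first aim is a simpler proof of the main theorem of \cite{GL}. The
only earlier method we know of in this generality is that of
\cite{GL,GL18}. It imports three results: the Edgeworth expansion of Bai
and Zhao \cite{BZ}, a weighted moment bound for the supremum of the
normalized population size \cite{LL}, and the convergence rate of that
size \cite{HLrate}. It also requires a separate logarithmic moment
computation for each of two martingales, and further truncations of
subtrees and of positions. None of these is used here. We truncate once,
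on the number of children. Since this does not involve positions, it
bounds the fluctuation created by one generation against every test
function (Lemma \ref{lem-one}). That bound gives the convergence of all
the martingales, and shows that branching after time $n^\beta$ is
negligible. What remains is one Fourier integral, which serves for both
the central and the local limit theorem. The outside tools for these two
theorems are the law of large numbers, the Marcinkiewicz--Zygmund
inequality and Fourier inversion.

Several ingredients come from earlier work. Cutting the tree at time
$n^\beta$ is taken from \cite{AK,GL}. Truncation generation by generation
is classical, see Asmussen (1976, \cite{Asmussen}), and it was combined
with characteristic functions in \cite{Klebaner,Biggins90,HLbrw}. Reading
the correction terms as derivatives at $0$ of the martingale of Biggins
(1992, \cite{Biggins92}) is the approach of \cite{GK}. There, stronger
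moment conditions make this martingale converge to an analytic function.
Our substitute for analyticity is an integral bound on its Taylor
remainder over a shrinking interval (Lemma \ref{lem-R}).

Our second aim is to correct the local limit theorem of \cite{GL}. It is
stated there for every bounded measurable set, and in that form it is
false. We prove it under either of two additional conditions, one on the
set and one on the moving law. In a constant environment the second
condition is also necessary for the result to hold for all sets.

Section \ref{sec-model} states the results and Section \ref{sec-prel}
contains two lemmas. The martingales are treated in Section
\ref{sec-mart}, the central limit theorem in Section \ref{sec-clt}, and
the local limit theorem, with the counterexample, in Section
\ref{sec-llt}.

\section{The model and the main results}\label{sec-model}

\subsection{The model}

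Let $\xi=(\xi_n)_{n\ge0}$ be an i.i.d.\ sequence, the environment. Each
$\xi_n$ determines an offspring law $p(\xi_n)$ with mean
$m_n\in(0,\infty)$ and a moving law $G_n=G(\xi_n)$ on $\R$. Generation $0$
is one particle at the origin. A particle $u$ of generation $n$, at
position $S_u$, has $N_u$ children $ui$, at positions
$S_{ui}=S_u+L_{ui}$. Given $\xi$, all the variables $N_u$ and $L_{ui}$
are independent, with laws $p(\xi_n)$ and $G_n$ respectively. We write
$\widehat N_n,\widehat L_n$ for variables with these laws,
$\P_\xi,\E_\xi$ for the quenched probability and expectation (given
$\xi$), and $\P,\E$ for the annealed ones. With $\T_n$ the set of
particles of generation $n$, put
\[
Z_n=\sum_{u\in\T_n}\delta_{S_u},\qquad \Pi_n=m_0\cdots m_{n-1},\qquad
W_n=\Pi_n^{-1}Z_n(\R).
\]
The nonnegative martingale $W_n$ has an almost sure (a.s.) limit $W$.

\subsection{Main results}

We use the two conditions of \cite{GL}, with parameters $\lambda>0$ and
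$\eta\ge2$:
\begin{gather}
\E\ln m_0>0,\qquad
\E\Big[\frac{\widehat N_0}{m_0}(\ln^+\widehat N_0)^{1+\lambda}\Big]<\infty;
\label{H1}\\
\P\Big(\limsup_{|t|\to\infty}\big|\E_\xi e^{it\widehat L_0}\big|<1\Big)>0,
\qquad \E|\widehat L_0|^\eta<\infty.\label{H2}
\end{gather}
Whenever the moments exist, set
\begin{gather*}
l_n=\E_\xi\widehat L_n,\quad
\sigma_n^{(\nu)}=\E_\xi(\widehat L_n-l_n)^\nu,\quad
\ell_n=\sum_{j<n}l_j,\quad s_n^2=\sum_{j<n}\sigma_j^{(2)},\\
\kappa_2=\E\sigma_0^{(2)},\qquad \kappa_3=\E\sigma_0^{(3)},\qquad
\kappa_4=\E\big(\sigma_0^{(4)}-3(\sigma_0^{(2)})^2\big),\\
N_{1,n}=\frac1{\Pi_n}\sum_{u\in\T_n}(S_u-\ell_n),\qquad
N_{2,n}=\frac1{\Pi_n}\sum_{u\in\T_n}\big(s_n^2-(S_u-\ell_n)^2\big).
\end{gather*}
Under \eqref{H2} we have $\kappa_2>0$ and $s_n^2\sim\kappa_2n$ a.s.

\begin{prop}\label{prop-mart}
Assume \eqref{H1} and $\E|\widehat L_0|^\eta<\infty$. Then $\E W=1$ and
$W-W_n=o(n^{-\lambda})$ a.s. If $\lambda\ge1/2$, then $N_{1,n}$ has a
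finite a.s.\ limit $V_1$. If $\lambda\ge1$ and $\eta\ge4$, then $N_{2,n}$
has a finite a.s.\ limit $V_2$.
\end{prop}

Let $\phi$ and $\Phi$ be the standard normal density and distribution
function.

\begin{thm}\label{thm-clt}
Assume \eqref{H1} with $\lambda>3/2$ and \eqref{H2} with $\eta=6$. Then
a.s., uniformly in $t\in\R$,
\[
\sqrt n\,\Big[\Pi_n^{-1}Z_n\big((-\infty,\ell_n+s_nt]\big)-\Phi(t)W\Big]
\longrightarrow
\mathcal V(t):=-\frac{\phi(t)V_1}{\kappa_2^{1/2}}
+\frac{\kappa_3(1-t^2)\phi(t)W}{6\kappa_2^{3/2}}.
\]
\end{thm}

Write $|A|$ for the Lebesgue measure of $A$, and $\partial_hA$ for the
set of points at distance at most $h$ from the boundary of $A$.

\begin{thm}\label{thm-llt}
Under the hypotheses of Theorem \ref{thm-clt}, let $A$ be a bounded Borel
set with $|A|>0$, and let $\overline x_A=|A|^{-1}\int_Ax\,dx$. Suppose
that at least one of the following holds:
\begin{enumerate}
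\item[(a)] $|\partial_hA|=o(1/|\ln h|)$ as $h\downarrow0$ (for instance,
$A$ is a finite union of intervals);
\item[(b)] for some $r\ge1$, with positive probability
$G_0*\cdots*G_{r-1}$ has a nonzero absolutely continuous part.
\end{enumerate}
Then a.s.
\begin{equation}\label{llt}
n\Big[\sqrt{2\pi}\,s_n\Pi_n^{-1}Z_n(A+\ell_n)
-W\int_Ae^{-x^2/(2s_n^2)}dx\Big]\longrightarrow
|A|\,\mathcal U(\overline x_A),
\end{equation}
where
\[
\mathcal U(x)=\frac{V_2+2xV_1}{2\kappa_2}
+\frac{\kappa_4W+4\kappa_3(V_1-xW)}{8\kappa_2^2}
-\frac{5\kappa_3^2W}{24\kappa_2^3}.
\]
\end{thm}

\begin{prop}\label{prop-counter}
Suppose that the environment is constant, that \eqref{H1} and \eqref{H2}
hold, and that (b) fails. Then there is a Borel set $A\subset[0,1]$ with
$|A|=1$ for which the left side of \eqref{llt} tends to $-\infty$ a.s.\
on $\{W>0\}$. This situation occurs for a walk with binary branching and
bounded displacements.
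\end{prop}

\begin{rem}
Theorem \ref{thm-clt} contains \cite[Theorem 2.3]{GL}, which is pointwise
in $t$ and assumes $\lambda>8$, $\eta>12$ and $\E m_0^{-\delta}<\infty$
for some $\delta>0$.
\end{rem}

\begin{rem}
The limit in \eqref{llt} is that of \cite[Theorem 2.4]{GL}, which assumes
$\lambda,\eta>16$ and $\E m_0^{-\delta}<\infty$, but neither (a) nor (b).
Proposition \ref{prop-counter} disproves that statement. The gap in its
proof is that a bound on distribution functions
\cite[Proposition 6.4]{GL}, which controls finite unions of intervals, is
applied to an arbitrary measurable set.
\end{rem}

\section{Notation and preliminary results}\label{sec-prel}

\subsection{Notation}

Centring the displacements preserves the hypotheses, so we take
$l_n=\ell_n=0$. We fix $\xi$ outside a null set and argue under $\P_\xi$.
The constants $K,c\in(0,\infty)$ may depend on $\xi$ and change between
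occurrences. Constants in $O(\cdot)$ may also depend on the realization
of the walk, but not on $n$, $t$ or $x$.

For a signed measure $\nu$, let $|\nu|$ be its variation,
$\nu(f)=\int f\,d\nu$ and $\widehat\nu(t)=\int e^{itx}\nu(dx)$. Let
$\D_n$ be the $\sigma$-field generated by $\xi$ and generations
$0,\dots,n$. Put
\[
\mu_n=\Pi_n^{-1}Z_n,\qquad G_{k,n}=G_k*\cdots*G_{n-1},\qquad
v_{k,n}=\widehat G_{k,n},\qquad \|f\|_n=G_{0,n}(|f|^2)^{1/2},
\]
with $G_{n,n}=\delta_0$. Then
$\E_\xi(\mu_n\mid\D_{n-1})=\mu_{n-1}*G_{n-1}$, so that
$\E_\xi\mu_n=G_{0,n}$. The fluctuation created by generation $n\ge1$ is
\[
\Delta_n=\mu_n-\mu_{n-1}*G_{n-1}.
\]
For independent centred $X_j$ and $p\ge2$, the Marcinkiewicz--Zygmund and
H\"older inequalities give
$\E|\sum_{j<n}X_j|^p\le C_pn^{p/2-1}\sum_{j<n}\E|X_j|^p$. By the law of
large numbers (and Jensen's inequality if $p<2$),
\begin{equation}\label{MZ}
\int|x|^p\,G_{0,n}(dx)\le Kn^{p/2},\qquad 0<p\le\eta.
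\end{equation}
The Hermite polynomials are defined by $\phi^{(j)}=(-1)^jH_j\phi$. We
need $H_0=1$, $H_1(y)=y$, $H_2(y)=y^2-1$, $H_3(y)=y^3-3y$, $H_4(0)=3$ and
$H_6(0)=-15$.

\subsection{Two lemmas}

The first lemma is our only estimate on the branching mechanism.

\begin{lem}\label{lem-one}
Assume \eqref{H1}. There are $\alpha>0$, numbers $q_n=q_n(\xi)\ge0$ with
$\sum_nn^\lambda q_n<\infty$, and a splitting
$\Delta_n=\Delta_n'+\Delta_n''$ such that, for all Borel
$f:\R\to\mathbb C$ with $\|f\|_n<\infty$,
\begin{equation}\label{split}
\E_\xi|\Delta_n'(f)|\le Ke^{-\alpha n}\|f\|_n,\qquad
\E_\xi\int|f|\,d|\Delta_n''|\le2q_n\|f\|_n.
\end{equation}
In particular, with $\varepsilon_n=Ke^{-\alpha n}+2q_n$,
\begin{equation}\label{one}
\E_\xi|\Delta_n(f)|\le\varepsilon_n\|f\|_n,\qquad
\sum_nn^\lambda\varepsilon_n<\infty.
\end{equation}
\end{lem}

\begin{proof}
Take $0<3\alpha<\E\ln m_0$, so that $\Pi_n\ge ce^{3\alpha n}$, and let
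\[
q_n=m_{n-1}^{-1}\,
\E_\xi\big[\widehat N_{n-1}\mathbf1_{\{\widehat N_{n-1}>e^{\alpha n}\}}\big].
\]
The series $\sum n^\lambda q_n$ converges for almost every $\xi$, because
\[
\E\sum_{n\ge1}n^\lambda q_n
=\E\Big[\frac{\widehat N_0}{m_0}
\sum_{1\le n<\alpha^{-1}\ln^+\widehat N_0}n^\lambda\Big]
\le\E\Big[\frac{\widehat N_0}{m_0}
\big(\alpha^{-1}\ln^+\widehat N_0\big)^{1+\lambda}\Big]<\infty.
\]
Let $\mu_n''$ be the part of $\mu_n$ formed by the particles whose parent
has more than $e^{\alpha n}$ children. Its conditional mean given
$\D_{n-1}$ is $q_n\,\mu_{n-1}*G_{n-1}$. Put
\[
\Delta_n''=\mu_n''-q_n\,\mu_{n-1}*G_{n-1},\qquad
\Delta_n'=\Delta_n-\Delta_n''.
\]
Thus $\Delta_n''$ is a difference of two positive measures, each with
mean $q_nG_{0,n}$. This gives the second bound in \eqref{split}. Next,
\[
\Delta_n'(f)=\frac1{\Pi_n}\sum_{u\in\T_{n-1}}
\big(Y_u-\E_\xi(Y_u\mid\D_{n-1})\big),\qquad
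Y_u=\mathbf1_{\{N_u\le e^{\alpha n}\}}\sum_{i=1}^{N_u}f(S_{ui}).
\]
The $Y_u$ are independent given $\D_{n-1}$, and
$|Y_u|^2\le e^{\alpha n}\sum_{i\le N_u}|f(S_{ui})|^2$ by the
Cauchy--Schwarz inequality. Hence
\[
\E_\xi|\Delta_n'(f)|^2\le\frac1{\Pi_n^2}\,\E_\xi\sum_{u\in\T_{n-1}}|Y_u|^2
\le\frac{e^{\alpha n}}{\Pi_n}\|f\|_n^2\le Ke^{-2\alpha n}\|f\|_n^2.
\qedhere
\]
\end{proof}

The second lemma records two standard facts on characteristic functions.
Put
\[
a_n=\frac16\sum_{j<n}\sigma_j^{(3)},\qquad
b_n=\frac1{24}\sum_{j<n}\big(\sigma_j^{(4)}-3(\sigma_j^{(2)})^2\big),
\]
so that $a_n/n\to\kappa_3/6$ and $b_n/n\to\kappa_4/24$.

\begin{lem}\label{lem-cf}
Assume \eqref{H2} with $\eta=6$. There is $\gamma>0$ such that, for all
large $n$,
\begin{equation}\label{decay}
|v_{k,n}(t)|\le e^{-\gamma n\min(t^2,1)},\qquad k\le n/2,\quad t\in\R,
\end{equation}
and, for $|t|\le n^{-1/3}$,
\begin{equation}\label{cumul}
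v_{0,n}(t)=e^{-s_n^2t^2/2}\Big[1+a_n(it)^3+b_n(it)^4+\tfrac12a_n^2(it)^6
+O\big(|t|^3(1+nt^2)^3\big)\Big].
\end{equation}
\end{lem}

\begin{proof}
The variables
$\gamma_j=\inf_{t\ne0}(1-|\widehat G_j(t)|)/\min(t^2,1)\in[0,1]$ are
i.i.d. Suppose that $\limsup_{|t|\to\infty}|\widehat G_j(t)|<1$. Then
$|\widehat G_j(t)|<1$ for $t\ne0$, as otherwise $|\widehat G_j|$ would be
periodic. The ratio defining $\gamma_j$ is therefore continuous and
positive, has a positive lower limit at infinity, and tends to
$\sigma_j^{(2)}/2>0$ at $0$. So $\gamma_j>0$ in this case, and
$\E\gamma_0>0$ by \eqref{H2}. Since
$|\widehat G_j(t)|\le e^{-\gamma_j\min(t^2,1)}$, the law of large numbers
gives \eqref{decay} with $\gamma=\E\gamma_0/3$.

For $|t|\le n^{-1/3}$ let $y_j=|t|(\E_\xi|\widehat L_j|^5)^{1/5}$. Then
$\sum_{j<n}y_j^5\le Kn|t|^5\le1$ for large $n$. For $j<n$ we have
$|\widehat G_j(t)-1|\le y_j^2/2\le1/2$ and
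$|\sigma_j^{(\nu)}t^\nu|\le y_j^\nu$ for $\nu\le5$. Taylor's formula for
$\widehat G_j$ and for the logarithm gives, with an absolute constant,
\[
\ln\widehat G_j(t)=-\tfrac12\sigma_j^{(2)}t^2+\tfrac16\sigma_j^{(3)}(it)^3
+\tfrac1{24}\big(\sigma_j^{(4)}-3(\sigma_j^{(2)})^2\big)t^4+O(y_j^5).
\]
Thus $v_{0,n}(t)=e^{-s_n^2t^2/2+w}$, where
$w=a_n(it)^3+b_nt^4+O(n|t|^5)=O(n|t|^3)$ is bounded. Now
$e^w=1+w+w^2/2+O(|w|^3)$ gives \eqref{cumul}, the error being
$O(n|t|^5+n^2|t|^7+n^3|t|^9)$.
\end{proof}

\section{Convergence of the martingales}\label{sec-mart}

All our martingales have the form $\mu_n(f_n)$, where
\begin{equation}\label{harm}
\int f_n(x+y)\,G_{n-1}(dy)=f_{n-1}(x),\quad\text{so that}\quad
\mu_n(f_n)-\mu_{n-1}(f_{n-1})=\Delta_n(f_n).
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop-mart}]
The choices $f_n(x)=1$, $x$, $s_n^2-x^2$ satisfy \eqref{harm} and give
$W_n$, $N_{1,n}$, $N_{2,n}$. By \eqref{MZ}, $\|f_n\|_n$ is at most $1$,
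$K\sqrt n$, $Kn$ respectively. Under the stated conditions \eqref{one}
gives $\sum_n\E_\xi|\Delta_n(f_n)|<\infty$, so each sequence converges
a.s.\ and in $L^1(\P_\xi)$. In particular $\E W=1$. Finally,
$n^\lambda|W-W_n|\le\sum_{j>n}j^\lambda|\Delta_j(1)|$, which by
\eqref{one} is the tail of an a.s.\ convergent series.
\end{proof}

The same argument applies to the Taylor remainder of Biggins' martingale
$\widehat\mu_n(t)/v_{0,n}(t)$. For $|t|\le\tau_n:=1/(1+s_n)$ we have
$|1-v_{0,n}(t)|\le s_n^2t^2/2\le1/2$, and we define $R_n(t)$ by
\begin{equation}\label{defR}
\frac{\widehat\mu_n(t)}{v_{0,n}(t)}
=W_n+itN_{1,n}+\frac{t^2}2N_{2,n}+R_n(t).
\end{equation}

\begin{lem}\label{lem-R}
Under the hypotheses of Theorem \ref{thm-clt},
\[
J:=\sup_n\int_{|t|\le\tau_n}|R_n(t)|\,|t|^{-7/2}\,dt<\infty\quad\text{a.s.}
\]
\end{lem}

\begin{proof}
We have $R_n(t)=\mu_n(f_{n,t})$, where
\[
f_{n,t}(x)=\frac{e^{itx}}{v_{0,n}(t)}-1-itx-\frac{t^2}2(s_n^2-x^2)
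\]
is the remainder in the second order Taylor expansion of
$t\mapsto e^{itx}/v_{0,n}(t)$ at $0$. On $[-\tau_n,\tau_n]$ we have
$|v_{0,n}|\ge1/2$ and, by \eqref{MZ}, $|v_{0,n}^{(j)}|\le Kn^{j/2}$ for
$j\le3$. Hence $|(1/v_{0,n})^{(j)}|\le Kn^{j/2}$ there, and Leibniz's rule
gives $|f_{n,t}(x)|\le K|t|^3(|x|+\sqrt n)^3$. By \eqref{MZ} with $p=6$,
$\|f_{n,t}\|_n\le K|t|^3n^{3/2}$.

Now $R_0=0$, the $\tau_n$ are nonincreasing, and $f_{n,t}$ satisfies
\eqref{harm} for $|t|\le\tau_n$. So, by \eqref{one},
\[
\E_\xi J\le\sum_{n\ge1}\int_{|t|\le\tau_n}
\E_\xi|\Delta_n(f_{n,t})|\,|t|^{-7/2}dt
\le K\sum_{n\ge1}n^{3/2}\varepsilon_n\int_{-1}^1|t|^{-1/2}dt<\infty.
\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm-clt}}\label{sec-clt}

\subsection{A decomposition}

Fix $\beta$ with $\max\{\frac23,\frac3{2\lambda}\}<\beta<1$. For large
$n$ put
\[
k=\lfloor n^\beta\rfloor,\qquad h=e^{-\gamma n/2},\qquad
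\nu_n=\mu_k*G_{k,n}.
\]
Let $T_h$ be the law with triangular density $h^{-1}(1-|x|/h)^+$. It
satisfies
\[
\widehat T_h\ge0,\qquad \int\widehat T_h(t)\,dt=2\pi/h,\qquad
|1-\widehat T_h(t)|\le h^2t^2.
\]
Let $p_n$ be the continuous density of $\nu_n*T_h$. We compare it with
\begin{equation}\label{defg}
g_n(x)=\frac1{s_n}\phi\Big(\frac x{s_n}\Big)
\sum_{j=0}^6\frac{c_{j,n}}{s_n^j}H_j\Big(\frac x{s_n}\Big),
\end{equation}
whose Fourier transform is $P_n(it)e^{-s_n^2t^2/2}$, where
\[
P_n(z)=\sum_{j=0}^6c_{j,n}z^j
:=W_k\big(1+a_nz^3+b_nz^4+\tfrac12a_n^2z^6\big)
+N_{1,k}(z+a_nz^4)-\tfrac12N_{2,k}z^2.
\]
Here $c_{5,n}=0$ and, by Proposition \ref{prop-mart}, a.s.
\begin{equation}\label{coef}
\begin{gathered}
c_{0,n}=W+o(n^{-3/2}),\qquad c_{1,n}\to V_1,\qquad c_{2,n}\to-V_2/2,\\
\frac{c_{3,n}}n\to\frac{\kappa_3W}6,\qquad
\frac{c_{4,n}}n\to\frac{\kappa_4W+4\kappa_3V_1}{24},\qquad
\frac{c_{6,n}}{n^2}\to\frac{\kappa_3^2W}{72}.
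\end{gathered}
\end{equation}
For a Borel set $B$ we write
\begin{equation}\label{decomp}
\mu_n(B)-\int_Bg_n
=(\mu_n-\nu_n)(B)+\int_B(p_n-g_n)+(\nu_n-\nu_n*T_h)(B).
\end{equation}

\subsection{Proof of the theorem}

The next three lemmas, which assume the hypotheses of Theorem
\ref{thm-clt}, bound the three terms on the right of \eqref{decomp}.

\begin{lem}\label{lem-A}
For each $n$ let $\mathcal B_n$ be a family of at most $Kn^2$ Borel sets,
depending only on $\xi$. Then
$\max_{B\in\mathcal B_n}|(\mu_n-\nu_n)(B)|=o(n^{-3/2})$ a.s.
\end{lem}

\begin{lem}\label{lem-B}
Almost surely,
\[
\sup_x|p_n(x)-g_n(x)|=O(n^{-7/4}),\qquad
\sup_x\Big|\int_{-\infty}^x(p_n-g_n)\Big|=O(n^{-5/4}).
\]
\end{lem}

\begin{lem}\label{lem-C}
Almost surely, $(\nu_n-\nu_n*T_h)(B)=O(n^{-1/2}|\partial_{2h}B|)$,
uniformly over Borel sets $B$.
\end{lem}

\begin{proof}[Proof of Lemma \ref{lem-A}]
By telescoping, $\mu_n-\nu_n=\sum_{j=k+1}^n\Delta_j*G_{j,n}$. With
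$f_{j,B}(x)=G_{j,n}(B-x)\in[0,1]$, this gives
\[
\max_{B\in\mathcal B_n}|(\mu_n-\nu_n)(B)|
\le k^{-\lambda}\sum_{j\ge1}j^\lambda|\Delta_j''|(\R)
+\sum_{B\in\mathcal B_n}\sum_{j=k+1}^n|\Delta_j'(f_{j,B})|.
\]
By \eqref{split} the first series has finite mean, and
$k^{-\lambda}=o(n^{-3/2})$. The double sum, say $X_n$, has mean at most
$Kn^2e^{-\alpha k}$. So $\E_\xi\sum_nn^{3/2}X_n<\infty$, and
$n^{3/2}X_n\to0$ a.s.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem-B}]
The Fourier transform of $p_n-g_n$ is
\[
D_n(t)=\widehat\mu_k(t)\,v_{k,n}(t)\,\widehat T_h(t)
-P_n(it)e^{-s_n^2t^2/2}.
\]
The inversion formula gives $|p_n-g_n|\le\int|D_n(t)|\,dt$. Integrating
the same formula over $[y,x]$ gives
$|\int_y^x(p_n-g_n)|\le\int|D_n(t)|\,|t|^{-1}dt$, and we may let
$y\to-\infty$. It is therefore enough to show that
\begin{equation}\label{goal}
\int|D_n(t)|\,|t|^{-j}dt=O(n^{-7/4+j/2}),\qquad j=0,1.
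\end{equation}

First let $|t|\le\tau_k$. As $\beta>2/3$, we have $\tau_k\le n^{-1/3}$
for large $n$. Since
$\widehat\mu_kv_{k,n}=(\widehat\mu_k/v_{0,k})\,v_{0,n}$, we multiply
\eqref{defR}, at time $k$, by \eqref{cumul}. The bracket in \eqref{cumul}
is bounded, and the product of the two polynomial parts is
$P_n(it)+O(n|t|^5+n^2|t|^7)$. Hence
\[
\widehat\mu_k(t)v_{k,n}(t)=e^{-s_n^2t^2/2}
\Big[P_n(it)+O\big(|t|^3(1+nt^2)^3+|R_k(t)|\big)\Big].
\]
As $|\widehat\mu_k|\le W_k=O(1)$, it follows that
\[
D_n(t)=O\big(|t|^3e^{-cnt^2}+|R_k(t)|e^{-cnt^2}+h^2t^2\big).
\]
The first and last terms contribute $O(n^{-2+j/2})$ to \eqref{goal}. By
Lemma \ref{lem-R}, the middle one contributes at most a constant times
\[
J\sup_t|t|^{7/2-j}e^{-cnt^2}=O(n^{-7/4+j/2}).
\]

Now let $|t|>\tau_k$. Here $|t|^{-j}=O(\sqrt n)$, and by \eqref{decay}
\[
\int_{|t|>\tau_k}|\widehat\mu_kv_{k,n}|\,\widehat T_h\,dt
\le W_k\big(2e^{-\gamma n\tau_k^2}+2\pi e^{-\gamma n}/h\big).
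\]
Since $n\tau_k^2\ge cn^{1-\beta}$, this decays faster than any power of
$n$. So does the Gaussian tail
$\int_{|t|>\tau_k}|P_n(it)|e^{-s_n^2t^2/2}dt$, because the coefficients
of $P_n$ are $O(n^2)$. This proves \eqref{goal}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem-C}]
A point moved by at most $h$ can enter or leave $B$ only if it starts in
$\partial_hB$. Every point starting there ends in $\partial_{2h}B$. Thus
\[
|(\nu_n-\nu_n*T_h)(B)|\le\nu_n(\partial_hB)\le\int_{\partial_{2h}B}p_n.
\]
By \eqref{defg}, \eqref{coef} and Lemma \ref{lem-B},
$\sup p_n=O(n^{-1/2})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-clt}]
Put $F_n(t)=\mu_n((-\infty,s_nt])$ and
$\Psi_n(t)=W\Phi(t)+n^{-1/2}\mathcal V(t)$. By \eqref{defg} and
\eqref{coef}, uniformly in $t$,
\[
\int_{-\infty}^{s_nt}g_n
=c_{0,n}\Phi(t)-\phi(t)\sum_{j=1}^6\frac{c_{j,n}}{s_n^j}H_{j-1}(t)
=\Psi_n(t)+o(n^{-1/2}):
\]
the terms $j=1,3$ produce $\mathcal V$, and the other terms of the sum
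are $O(1/n)$. Apply \eqref{decomp} and the three lemmas to the sets
$B=(-\infty,s_nt]$, for which $|\partial_{2h}B|=4h$, with $t$ in the grid
$\{j/n:j\in\mathbb Z,\ |j|\le n^2\}$. We get $F_n-\Psi_n=o(n^{-1/2})$
a.s., uniformly on the grid. This remains true when $-\infty$ and
$+\infty$ are added to the grid, since the differences there are $0$ and
$W_n-W$. Between consecutive grid points, $F_n$ is monotone and $\Psi_n$
varies by $O(1/n)$. Hence $\sup_t|F_n(t)-\Psi_n(t)|=o(n^{-1/2})$ a.s.
\end{proof}

\section{Proof of Theorem \ref{thm-llt}}\label{sec-llt}

We keep the notation of Section \ref{sec-clt}. Conditions (a) and (b)
serve only to bound the last term of \eqref{decomp}.

\begin{lem}\label{lem-smooth}
Under the hypotheses of Theorem \ref{thm-llt},
$(\nu_n-\nu_n*T_h)(A)=o(n^{-3/2})$ a.s.
\end{lem}

\begin{proof}
Under (a), $|\partial_{2h}A|=o(1/n)$ and Lemma \ref{lem-C} applies.

Assume (b). With positive probability, each of the independent laws
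$G_{0,r}$ and $G_{r,2r}$ dominates a nonzero measure with bounded
density. The convolution of two such densities is continuous and not
identically zero. So there is $\epsilon\in(0,1)$ such that, with positive
probability, $G_{0,2r}\ge\epsilon^2U$ for the uniform law $U$ on some
interval of length $\epsilon$. By the law of large numbers, for large $n$
at least $cn$ of the factors $G_{2rj,2r(j+1)}$ of $G_{k,n}$ have this
property. Split each of them into $\epsilon^2U$ and a remainder, and
expand the convolution. Apart from a part of mass at most
$(1-\epsilon^2)^{cn}$, the law $G_{k,n}$ is then a mixture of uniform laws
on intervals of length $\epsilon$. Translating such a uniform law by at
most $h$ changes the mass of any set by at most $h/\epsilon$. Therefore
\[
|(\nu_n-\nu_n*T_h)(A)|\le W_k\big(h/\epsilon+(1-\epsilon^2)^{cn}\big),
\]
which is exponentially small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-llt}]
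By \eqref{decomp} and Lemmas \ref{lem-A}, \ref{lem-B} and
\ref{lem-smooth}, $\mu_n(A)=\int_Ag_n+o(n^{-3/2})$ a.s. By \eqref{defg}
and \eqref{coef}, uniformly for $x$ in the bounded set $A$,
\begin{align*}
n\Big[\sqrt{2\pi}\,s_ng_n(x)-We^{-x^2/(2s_n^2)}\Big]
&=n\Big[\frac{xc_{1,n}-c_{2,n}}{s_n^2}
+\frac{3c_{4,n}-3xc_{3,n}}{s_n^4}-\frac{15c_{6,n}}{s_n^6}\Big]+o(1)\\
&=\mathcal U(x)+o(1).
\end{align*}
As $\mathcal U$ is affine, integration over $A$ gives \eqref{llt}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-counter}]
Let $G$ be the centred moving law. As (b) fails, each $G^{*n}$ is carried
by a Borel set $E_n$ with $|E_n|=0$. Let $A=[0,1]\setminus\bigcup_nE_n$.
Then $|A|=1$ and $\E\mu_n(A)=G^{*n}(A)=0$. So the left side of
\eqref{llt} equals $-nW(1+o(1))$ a.s.

For the example, give every particle two children, so that $W=1$, and let
$G$ be the law of $\sum_{j\ge1}\pm3^{-j}$ with independent fair signs.
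Then $\widehat G(t)=\prod_{j\ge1}\cos(3^{-j}t)$. If $|t|\ge3\pi/4$, some
$3^{-j}|t|$ lies in $[\pi/4,3\pi/4]$, so $|\widehat G(t)|\le2^{-1/2}$.
Thus \eqref{H1} and \eqref{H2} hold for all $\lambda$ and $\eta$. On the
other hand $|\widehat G(3^j\pi)|=\widehat G(\pi)>0$ for all $j\ge1$, so by
the Riemann--Lebesgue lemma no $G^{*n}$ is absolutely continuous. By the
theorem of Jessen and Wintner \cite{JW}, the law of an a.s.\ convergent
series of independent discrete random variables is discrete, singular
continuous or absolutely continuous. Hence every $G^{*n}$ is singular,
and (b) fails.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Asmussen} S. Asmussen, Convergence rates for branching
processes, \emph{Ann. Probab.} 4 (1976), 139--146.

\bibitem{AK} S. Asmussen and N. Kaplan, Branching random walks I, II,
\emph{Stochastic Process. Appl.} 4 (1976), 1--13 and 15--31.

\bibitem{BZ} Z. Bai and L. Zhao, Edgeworth expansions of distribution
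functions of independent random variables, \emph{Sci. Sinica Ser. A} 29
(1986), 1--22.

\bibitem{Biggins90} J. D. Biggins, The central limit theorem for the
supercritical branching random walk, and related results,
\emph{Stochastic Process. Appl.} 34 (1990), 255--274.

\bibitem{Biggins92} J. D. Biggins, Uniform convergence of martingales in
the branching random walk, \emph{Ann. Probab.} 20 (1992), 137--151.

\bibitem{Chen} X. Chen, Exact convergence rates for the distribution of
particles in branching random walks, \emph{Ann. Appl. Probab.} 11 (2001),
1242--1262.

\bibitem{GL} Z. Gao and Q. Liu, Exact convergence rates in central limit
theorems for a branching random walk with a random environment in time,
\emph{Stochastic Process. Appl.} 126 (2016), 2634--2664. Statements are
quoted from arXiv:1507.00099.

\bibitem{GL18} Z. Gao and Q. Liu, Second and third orders asymptotic
expansions for the distribution of particles in a branching random walk
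with a random environment in time, \emph{Bernoulli} 24 (2018), 772--800.

\bibitem{GLW} Z. Gao, Q. Liu and H. Wang, Central limit theorems for a
branching random walk with a random environment in time,
\emph{Acta Math. Sci. Ser. B} 34 (2014), 501--512.

\bibitem{GK} R. Gr\"ubel and Z. Kabluchko, Edgeworth expansions for
profiles of lattice branching random walks, \emph{Ann. Inst. Henri
Poincar\'e Probab. Stat.} 53 (2017), 2103--2134; arXiv:1503.04616.

\bibitem{Harris} T. E. Harris, \emph{The Theory of Branching Processes},
Springer, Berlin, 1963.

\bibitem{HRS} H. Hou, Y.-X. Ren and R. Song, Asymptotic expansion for
additive measure of branching Brownian motion, arXiv:2310.18632.

\bibitem{HLbrw} C. Huang and Q. Liu, Branching random walk with a random
environment in time, arXiv:1407.7623.

\bibitem{HLrate} C. Huang and Q. Liu, Convergence rates for a
supercritical branching process in a random environment,
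\emph{Markov Process. Related Fields} 20 (2014), 265--286.

\bibitem{JW} B. Jessen and A. Wintner, Distribution functions and the
Riemann zeta function, \emph{Trans. Amer. Math. Soc.} 38 (1935), 48--88.

\bibitem{Klebaner} C. F. Klebaner, Branching random walk in varying
environments, \emph{Adv. in Appl. Probab.} 14 (1982), 359--367.

\bibitem{LL} X. Liang and Q. Liu, Weighted moments of the limit of a
branching process in a random environment, \emph{Proc. Steklov Inst.
Math.} 282 (2013), 127--145.

\end{thebibliography}
\end{document}
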